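\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\cR}{\mathcal{R}2}
\newcommand{\tR}{\widetilde{\mathcal{R}2}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{The mock modularity of the $M_2$-rank from a quotient of lattice sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jennings-Shaffer showed that at a root of unity the generating function of the
$M_2$-rank of partitions without repeated odd parts is a mock modular form on an
explicit group, and that subtracting explicit Lambert series leaves a modular form.
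We give a short proof of the whole theorem, with the same groups. Poisson summation
turns the completed functions into quotients of two lattice sums with identical
coefficients, so that their multipliers cancel. A single parity check then gives all
of the levels. The proof uses neither Zwegers' transformation laws nor the formula
for the eta multiplier.
\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers.
Dyson \cite{Dyson} attached to each partition its rank, in order to explain two of
Ramanujan's congruences. For partitions in which no odd part is repeated, the analogous
statistic is the $M_2$-rank of Berkovich and Garvan \cite{BG}: halve the largest part,
round up, and subtract the number of parts. There are four such partitions of $5$, namely
$5$, $4+1$, $3+2$, and $2+2+1$, and their $M_2$-ranks are $2$, $0$, $0$, and $-2$.

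At roots of unity the generating functions of these ranks are mock modular forms. This is
due to Bringmann and Ono \cite{BO} for Dyson's rank, and to Bringmann, Ono, and Rhoades
\cite{BOR} for the $M_2$-rank. To prove dissections such as those of Lovejoy and Osburn
\cite{LO} by modular methods, one wants the groups to be large. Garvan \cite{Garvan}
obtained large groups for Dyson's rank, and Jennings-Shaffer \cite{JS} did so for the
$M_2$-rank.

In this article we give a simpler proof of the main theorem of \cite{JS}. The original
proof rests on Zwegers' modular and elliptic laws for the functions $\widetilde\mu$ and
$\widehat A_\ell$ \cite{Zw1,Zw2}. It computes the multiplier of each completed function,
and then compares these multipliers. The comparison uses a modularity criterion for eta
quotients when the modulus is odd, and the explicit eta multiplier when it is even.
Finally each function is transformed to an arbitrary cusp. Mao \cite{Mao} has recently
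treated odd ranks by the same method. We need none of these steps. We divide each completed
Appell sum by $\sqrt{\operatorname{Im}\tau}$ times a conjugate theta function, and the
result has weight $1$ and trivial multiplier because it is a quotient of two matching
lattice sums. The cusps are handled all at once by a crude estimate.

Each lattice sum has a history of its own. The completion of Appell sums is due to Zwegers
\cite{Zw1}. Eguchi and Sugawara \cite{ES} wrote completed Appell sums as Eisenstein series
with a Gaussian damping factor, and our numerator is a version of their formula. A proof of
Zwegers' theorem by Poisson summation has also been announced by Li \cite{Li}. Our
denominator is a factorization formula going back to Kronecker; see Rodriguez Villegas and
Zagier \cite{RVZ}. We prove both formulas below. Our contribution is to use their quotient,
and so to reduce every level in the theorem to Proposition \ref{PropPsi}.

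\section{Statement of Results}

Throughout, $\tau=x+iy$ with $y>0$, $e(z)=e^{2\pi iz}$, and $q^\nu=e(\nu\tau)$. Sums with no
stated range are over $\Z$. We write
$(z_1,\dots,z_r;q)_\infty=\prod_{j=1}^r\prod_{n\ge0}(1-z_jq^n)$ and
$\eta(\tau)=q^{1/24}(q;q)_\infty$. By the Jacobi triple product identity,
\[
\psi(\tau):=\frac{\eta(\tau)\eta(4\tau)}{\eta(2\tau)}
=q^{\frac18}(q,q^3,q^4;q^4)_\infty=\sum_n(-1)^nq^{(4n+1)^2/8}.
\]
Let $R2(\zeta;q)$ be the series in which the coefficient of $\zeta^mq^n$ counts the partitions
of $n$ with no repeated odd part and with $M_2$-rank $m$. As in \cite{JS}, the starting point is
its known Lambert series \cite{Lovejoy,LO},
\begin{equation}\label{EqLambert}
R2(\zeta;q)=\frac{q^{1/8}}{\psi(\tau)}\Bigg(1+\sum_{n\ge1}(-1)^nq^{2n^2+n}
\frac{(1-\zeta)(1-\zeta^{-1})(1+q^{2n})}{(1-\zeta q^{2n})(1-\zeta^{-1}q^{2n})}\Bigg).
\end{equation}

Fix integers $a$ and $c>0$ with $c\nmid2a$, and put $\zeta=e(a/c)$. For real $r,s$ and $d>0$ let
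\[
g_{r,s}(\tau)=\sum_{\nu\in r+\Z}\nu\,e(\nu s)\,q^{\nu^2/2},\qquad
I_d(r,s)=\int_{-\overline\tau}^{i\infty}\frac{g_{r,s}(4d^2z)}{\sqrt{-i(z+\tau)}}\,dz.
\]
The functions studied in \cite{JS} are $\cR(a,c;\tau)=q^{-1/8}R2(\zeta;q)$ and
\begin{align*}
\tR(a,c;\tau)&=\cR(a,c;\tau)-i(1-\zeta)e\big({-\tfrac a{2c}}\big)
\Big(e\big(\tfrac18\big)I_1\big(\tfrac34,\tfrac12-\tfrac{2a}c\big)
+e\big({-\tfrac18}\big)I_1\big(\tfrac14,\tfrac12-\tfrac{2a}c\big)\Big),\\
\cS(k,c;\tau)&=\frac{i^c\,q^{-\frac18-c^2+4kc-2k^2+c-k}}
{\big((-1)^{c-1}q^{c^2},(-1)^{c-1}q^{3c^2},q^{4c^2};q^{4c^2}\big)_\infty}
\sum_n\frac{(-1)^{cn}q^{2c^2n^2+3c^2n}}{1-q^{4c^2n+(4k+1-c)c}},\\
\tS(k,c;\tau)&=\cS(k,c;\tau)-(-1)^ki^{1+c}e\big({-\tfrac18}\big)\,c\,
I_c\big(\tfrac{4k+1}{4c},\tfrac c2\big).
\end{align*}
Here $k$ lies in the set $\mathcal K$ of integers with $0\le k<c$ and
$4k+1\not\equiv c\pmod{4c}$. We abbreviate
\begin{gather*}
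b(n)=(-1)^n(1-\zeta)\zeta^{-1}\big(\zeta^{-2n}-\zeta^{2n+1}\big),\qquad
\Gamma[N]=\Gamma_0\big(4N^2\gcd(N,2)\big)\cap\Gamma_1(4N),\\
D(\tau)=\cR(a,c;\tau)-i^{-c}\sum_{k\in\mathcal K}b(k)\,\cS(k,c;\tau).
\end{gather*}

\begin{theorem}[{Jennings-Shaffer \cite[Theorem 2.1]{JS}}]\label{ThmMain}
Let $t=c/\gcd(4,c)$.
\begin{enumerate}
\item The function $\tR(a,c;8\tau)$ is a weight $1/2$ harmonic Maass form on
$\Gamma_0(256t^2)\cap\Gamma_1(8t)$. Its holomorphic part is $\cR(a,c;8\tau)$, which is
therefore a mock modular form.
\item We have
\[
\tR(a,c;\tau)-i^{-c}\sum_{k\in\mathcal K}b(k)\,\tS(k,c;\tau)=D(\tau),
\]
and this function is holomorphic, with at worst poles at the cusps.
\item The product $\psi(\tau)D(\tau)$ is a weight $1$ weakly holomorphic modular form on
$\Gamma[c]$.
\item For odd $c$, so is $\psi(c^2\tau)D(\tau)$. In this case
$\Gamma[c]=\Gamma_0(4c^2)\cap\Gamma_1(4c)$.
\end{enumerate}
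\end{theorem}

The group in part (1) will come from $\Gamma[2t]$, so one family of groups accounts for the
entire theorem. The article \cite{JS} goes on to bound orders at cusps and to derive a
dissection modulo $7$. Those are separate results, which we do not revisit.

In Section 3 we write $\tR$ and $\tS$ in terms of one Appell sum. Section 4 contains the lattice
sums and the transformation formulas, and Section 5 the estimate at the cusps. We assemble the
proof of Theorem \ref{ThmMain} in Section 6.

\section{Modular Forms, Harmonic Maass Forms, and Appell Sums}

The letter $B$ always denotes a matrix
$\begin{psmallmatrix}\alpha&\beta\\\gamma&\delta\end{psmallmatrix}\in\SL$, and
$(F|_\kappa B)(\tau)=(\gamma\tau+\delta)^{-\kappa}F(B\tau)$. For $\kappa\in\Z$ we say that a
function $F$, holomorphic or not, has weight $\kappa$ under $B$ if $F|_\kappa B=F$. When
$m\mid\gamma$ we put
$B_m=\begin{psmallmatrix}\alpha&m\beta\\\gamma/m&\delta\end{psmallmatrix}$. Since
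$m\cdot B\tau=B_m(m\tau)$, if $F$ has weight $\kappa$ under $B_m$ then $F(m\tau)$ has weight
$\kappa$ under $B$. For $B\in\Gamma_1(4)$, weight $1/2$ means
$F|_{1/2}B=\big(\frac\gamma\delta\big)F$, with Shimura's extension of the Jacobi symbol.

A holomorphic $F$ has at worst poles at the cusps if, for every $B\in\SL$, the function
$F|_\kappa B$ has the form $\sum_{n\ge n_0}d_nq^{n/h}$. If it also has weight $\kappa$ under a
congruence subgroup, it is a weakly holomorphic modular form. A harmonic Maass form of weight
$1/2$ is a smooth function $F$ of weight $1/2$ with two further properties. First, it is
annihilated by the weight $1/2$ Laplacian, which is to say that
$\xi F=2i\sqrt y\;\overline{\partial F/\partial\overline\tau}$ is holomorphic. Second, each
$F|_{1/2}B$ differs from a polynomial in some $q^{-1/h}$ by $O(e^{-\epsilon y})$ as
$y\to\infty$, where $\epsilon>0$. Its Fourier expansion is then a $q$-series, called the
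holomorphic part or a mock modular form, plus a series in the functions
$\Gamma(\frac12,4\pi ny)q^{-n}$ with $n>0$.

For part (1) only, we use two classical facts about theta series \cite[\S2]{Shimura}.
\begin{itemize}
\item[(T1)] The series $\psi(8\tau)=\sum_{m\ge1}\big(\frac8m\big)q^{m^2}$ is a modular form of
weight $1/2$ on $\Gamma_0(256)$ with character $\big(\frac8\cdot\big)$.
\item[(T2)] For integers $r$ and $N>0$, the series $\sum_{m\equiv r\ (N)}mq^{m^2}$ is a cusp
form of weight $3/2$ on some congruence subgroup.
\end{itemize}

With $E(z)=2\int_0^ze^{-\pi s^2}ds$ and $\nu$ real and nonzero, set
\begin{equation}\label{EqRho}
\rho(\nu;\tau)=\tfrac12\big(E(\nu\sqrt{2y})-\sgn\nu\big)q^{-\nu^2/2}
=-\frac{\sgn\nu}{2\sqrt\pi}\,\Gamma\big(\tfrac12,2\pi\nu^2y\big)q^{-\nu^2/2}.
\end{equation}
This is odd in $\nu$, and for $d>0$ it satisfies
\begin{equation}\label{EqRhoFacts}
\rho(\nu;d^2\tau)=\rho(d\nu;\tau),\qquad
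|\rho(\nu;\tau)|\le e^{-\pi\nu^2y},\qquad
\xi\big(\rho(\nu;2\tau)\big)=\nu q^{\nu^2}.
\end{equation}
The inequality holds because $0\le1-E(z)\le e^{-\pi z^2}$ for $z\ge0$.

Given row vectors $v=(v_1,v_2)$ and $w=(w_1,w_2)$ in $\R^2$, we always write
$u=(u_1,u_2)=v-w$. We let
\begin{equation}\label{EqTheta}
\theta_v(\tau)=\sum_ne(nv_2)q^{(n+v_1)^2/2}
=q^{v_1^2/2}\big(q,\,-e(v_2)q^{\frac12+v_1},\,-e(-v_2)q^{\frac12-v_1};q\big)_\infty,
\end{equation}
and, when $0<w_1<1$ and $u\notin\Z^2$,
\[
A_{v,w}(\tau)=\sum_n\frac{e(nv_2)\,q^{((n+v_1)^2-w_1^2)/2}}{1-e(u_2)q^{n+u_1}},\qquad
T_w(\tau)=\sum_ne(-nw_2)\,\rho(n+w_1;\tau).
\]
We call $(v,w)$ \emph{admissible} if in addition $v_1=\frac14$ and $w_1\neq\frac12$. The product
in \eqref{EqTheta} then shows that $\theta_v$ and $\theta_w$ have no zeros, and we put
\[
M_{v,w}=A_{v,w}/\theta_v+T_w.
\]
This is a renormalization of Zwegers' $\widetilde\mu$, although we assume nothing about that
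function. The next proposition only rewrites the definitions; compare \cite[\S\S3--4]{JS} and
\cite[\S7]{HM}.

\begin{proposition}\label{PropRewrite}
The following pairs are admissible, and the stated identities hold.
\begin{enumerate}
\item[(i)] With $v=(\frac14,\frac12)$ and $w^\pm=(\frac14,\frac12\mp\frac{2a}c)$, we have
$\tR(a,c;\tau)=\sum_\pm(1-\zeta^{\pm1})M_{v,w^\pm}(4\tau)$.
\item[(ii)] With $k\in\mathcal K$, $v=(\frac14,\frac c2)$, and
$w=(\frac{4k+1}{4c},\frac c2)$, we have $\tS(k,c;\tau)=-i^cM_{v,w}(4c^2\tau)$.
\end{enumerate}
Moreover, with $\rho_n=\rho(n+\frac14;4\tau)$,
\begin{equation}\label{EqNonhol}
(\tR-\cR)(a,c;\tau)=-\sum_nb(n)\rho_n,\qquad
(\tS-\cS)(k,c;\tau)=-i^c\sum_n(-1)^{cn}\rho_{cn+k}.
\end{equation}
\end{proposition}

\begin{proof}
The condition $u\notin\Z^2$ is $c\nmid2a$ in (i) and $4k+1\not\equiv c\pmod{4c}$ in (ii). The
other conditions for admissibility are clear. Substituting $z=-\tau+i\sigma^2$ with
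$\sigma\ge\sqrt{2y}$ and integrating term by term gives
\[
I_d(r,s)=-\frac id\sum_{\nu\in r+\Z}e(\nu s)\,\rho(d\nu;4\tau).
\]
We write $\nu=-(n+\frac14)$, $\nu=n+\frac14$, and $\nu=n+\frac{4k+1}{4c}$ in our three
integrals, and obtain
\begin{align*}
e\big(\tfrac18\big)I_1\big(\tfrac34,\tfrac12-\tfrac{2a}c\big)
&=i\,e\big(\tfrac a{2c}\big)\sum_n(-1)^n\zeta^{2n}\rho_n,\\
e\big({-\tfrac18}\big)I_1\big(\tfrac14,\tfrac12-\tfrac{2a}c\big)
&=-i\,e\big({-\tfrac a{2c}}\big)\sum_n(-1)^n\zeta^{-2n}\rho_n,\\
e\big({-\tfrac18}\big)\,c\,I_c\big(\tfrac{4k+1}{4c},\tfrac c2\big)
&=-i(-1)^k\sum_n(-1)^{cn}\rho_{cn+k}.
\end{align*}
This proves \eqref{EqNonhol}. The two right sides there are
$\sum_\pm(1-\zeta^{\pm1})T_{w^\pm}(4\tau)$ and $-i^cT_w(4c^2\tau)$, so it remains to compare
the holomorphic terms.

For (i), put $X=q^{2n}$. The fraction inside the sum in \eqref{EqLambert} equals
\[
\sum_\pm\frac{1-\zeta^{\pm1}}{1-\zeta^{\pm1}X}
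=\sum_\pm(1-\zeta^{\pm1})
\bigg(\frac1{1-\zeta^{\pm2}X^2}+\frac{X^{-1}}{1-\zeta^{\pm2}X^{-2}}\bigg).
\]
Also $\sum_\pm(1-\zeta^{\pm1})/(1-\zeta^{\pm2})=1$. Hence
\[
\psi(\tau)\cR(a,c;\tau)
=\sum_\pm(1-\zeta^{\pm1})\sum_n\frac{(-1)^nq^{2n^2+n}}{1-\zeta^{\pm2}q^{4n}}
=\sum_\pm(1-\zeta^{\pm1})A_{v,w^\pm}(4\tau),
\]
and $\psi(\tau)=\theta_v(4\tau)$. For (ii), the infinite product in $\cS$ is
$q^{-c^2/8}\theta_v(4c^2\tau)$ by \eqref{EqTheta}. Replacing $n$ by $-n$ in the series gives
\[
\cS(k,c;\tau)=-i^c\,\frac{q^{(c^2-(4k+1)^2)/8}}{\theta_v(4c^2\tau)}
\sum_n\frac{(-1)^{cn}q^{2c^2n^2+c^2n}}{1-q^{4c^2n-(4k+1-c)c}}
=-i^c\,\frac{A_{v,w}(4c^2\tau)}{\theta_v(4c^2\tau)}.\qedhere
\]
\end{proof}

\section{Transformation Formulas}

For $v,w\in\R^2$ put
\[
\chi(m,n)=e\big((m-u_1)v_2-nw_1-\tfrac{mn}2\big),\qquad
G_\tau(m,n)=e^{-\pi|m\tau+n|^2/(2y)}.
\]
Our two lattice sums are
\[
K(\tau)=\sum_{(m,n)\in u+\Z^2}\chi(m,n)\,G_\tau(m,n),\qquad
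L(\tau)=\frac i{2\pi}\sum_{(m,n)\in u+\Z^2}\chi(m,n)\,\frac{G_\tau(m,n)}{m\tau+n},
\]
where $L$ is considered only for $u\notin\Z^2$. Both converge absolutely.

\begin{proposition}\label{PropLattice}
We have $K=\sqrt{2y}\,\theta_v\overline{\theta_w}$. If $0<w_1<1$ and $u\notin\Z^2$, then
$L=A_{v,w}+\theta_vT_w$.
\end{proposition}

\begin{proof}
We apply Poisson summation in $n$. Since $|m\tau+n|^2=(n+mx)^2+m^2y^2$, the Fourier transform
of a Gaussian gives, for real $\nu$,
\begin{equation}\label{EqFT1}
\int_\R G_\tau(m,n)\,e\big({-n}(\nu+\tfrac m2)\big)\,dn
=\sqrt{2y}\,e^{-2\pi y\nu^2}q^{m\nu+m^2/2}.
\end{equation}
For $m\neq0$ it follows that
\begin{equation}\label{EqFT2}
\frac i{2\pi}\int_\R\frac{G_\tau(m,n)}{m\tau+n}\,e\big({-n}(\nu+\tfrac m2)\big)\,dn
=\tfrac12\big(\sgn m+E(\nu\sqrt{2y})\big)q^{m\nu+m^2/2}.
\end{equation}
Indeed, divide both sides of \eqref{EqFT2} by $q^{m\nu+m^2/2}$, so that the exponential in the
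integrand becomes $e(-(m\tau+n)(\nu+\frac m2))$. By \eqref{EqFT1}, both sides now have derivative
$\sqrt{2y}\,e^{-2\pi y\nu^2}$ in $\nu$. Both tend to $0$ as $m\nu\to-\infty$, so they are equal.

Write $m=\ell+u_1$ and $\nu=j+w_1$ with $\ell,j\in\Z$, and set
\begin{equation}\label{EqFactor}
Q_{\ell,j}=e(\ell v_2+ju_2)\,q^{m\nu+m^2/2}
=e\big((\ell+j)v_2\big)q^{(\ell+j+v_1)^2/2}\cdot e(-jw_2)\,q^{-\nu^2/2}.
\end{equation}
For a Schwartz function $f$, Poisson summation reads
$\sum_{n\in u_2+\Z}f(n)=\sum_je(ju_2)\int_\R f(n)e(-jn)\,dn$. Assuming for the moment that
$u_1\notin\Z$ in the case of $L$, we obtain
\[
K=\sqrt{2y}\sum_{\ell,j}e^{-2\pi y\nu^2}Q_{\ell,j},\qquad
L=\sum_{\ell,j}\frac{\sgn m+\sgn\nu}2\,Q_{\ell,j}
+\sum_{\ell,j}\frac{E(\nu\sqrt{2y})-\sgn\nu}2\,Q_{\ell,j}.
\]
All three sums converge absolutely. By \eqref{EqFactor}, the first and third factor when
$\ell+j$ and $j$ are taken as indices. As
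$e^{-2\pi y\nu^2}q^{-\nu^2/2}=\overline{q^{\nu^2/2}}$, they give
$\sqrt{2y}\,\theta_v\overline{\theta_w}$ and $\theta_vT_w$. In the second sum, $\nu>0$ exactly
when $j\ge0$, and for either sign of $m$ the geometric series gives
\[
\sum_j\frac{\sgn m+\sgn\nu}2\,\big(e(u_2)q^m\big)^j=\frac1{1-e(u_2)q^m}.
\]
Thus the second sum is $A_{v,w}$. Finally, both $L$ and $A_{v,w}+\theta_vT_w$ are continuous in
$v_1$ as long as $u\notin\Z^2$, which removes the assumption $u_1\notin\Z$.
\end{proof}

Put $v'=v-(\frac12,\frac12)$. We say that $B$ \emph{fixes} $v$ if $v'B-v'\in\Z^2$.

\begin{proposition}\label{PropQuotient}
Suppose $B$ fixes $v$ and $w$, and let $\omega=\chi(u)/\chi(uB)$. Then
$K(B\tau)=\omega K(\tau)$. If $(v,w)$ is admissible, then
$M_{v,w}/(\sqrt y\;\overline{\theta_w})$ has weight $1$ under $B$.
\end{proposition}

\begin{proof}
Let $p=(m,n)\in u+\Z^2$ and $\lambda=(\ell,j)\in\Z^2$. Since $v_2\equiv w_2+n\pmod1$,
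\[
\frac{\chi(p+\lambda)}{\chi(p)}
=e\big(\ell v_2-jw_1-\tfrac{\ell n+jm+\ell j}2\big)
=(-1)^{\ell j+\ell+j}\,e\big(\det(\lambda,\,w'+\tfrac p2)\big).
\]
The right side is unchanged when $(p,\lambda)$ is replaced by $(pB,\lambda B)$. This is because
the sign depends only on whether $\lambda\in2\Z^2$, while $w'\equiv w'B\pmod{\Z^2}$ and
$\det B=1$. Now $B$ permutes $u+\Z^2$, as $u=v'-w'$. So $\chi(p)/\chi(pB)$ is constant on this
set, and its value is $\omega$.

If $pB=(m^*,n^*)$, then $m\,B\tau+n=(m^*\tau+n^*)/(\gamma\tau+\delta)$, and hence
$G_{B\tau}(p)=G_\tau(pB)$. Reindexing the two sums by $pB$ gives
\[
K(B\tau)=\omega K(\tau),\qquad L(B\tau)=\omega\,(\gamma\tau+\delta)L(\tau).
\]
The factor $\omega$ cancels in $L/K$, and
$L/K=M_{v,w}/(\sqrt{2y}\;\overline{\theta_w})$ by Proposition \ref{PropLattice}.
\end{proof}

We now bring in the groups. If $B\in\Gamma[N]$, then
\begin{equation}\label{EqGroup}
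\alpha\equiv\delta\equiv1\pmod{4N},\qquad
\gamma=4N^2\gamma_0\quad\text{with $\gamma_0\in\Z$ and $(N-1)\gamma_0$ even}.
\end{equation}
Consequently, for every integer $h$,
\begin{equation}\label{EqFixes}
B_4\text{ fixes }\big(\tfrac14,\tfrac12-\tfrac hN\big),\qquad
B_{4N^2}\text{ fixes }\big(\tfrac12+\tfrac h{4N},\tfrac N2\big).
\end{equation}
Indeed, the two vectors required to be integral are
\[
-\Big(\tfrac{\alpha-1}4+hN\gamma_0,\ \beta+\tfrac{h(\delta-1)}N\Big)
\quad\text{and}\quad
\Big(\tfrac{h(\alpha-1)}{4N}+\tfrac{(N-1)\gamma_0}2,\ hN\beta+\tfrac{(N-1)(\delta-1)}2\Big).
\]
The next proof is the only place where we evaluate $\omega$.

\begin{proposition}\label{PropPsi}
Suppose $\phi:\Z\to\mathbb C$ has period $N$, and let
$\psi_\phi(\tau)=\sum_n(-1)^n\phi(n)q^{(4n+1)^2/8}$. Then
$\sqrt y\,\psi\,\overline{\psi_\phi}$ is invariant under $\Gamma[N]$.
\end{proposition}

\begin{proof}
The functions $n\mapsto e(-hn/N)$ span those of period $N$, so we may assume $\phi$ is one of
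them. Take $v=(\frac14,\frac12)$ and $w=(\frac14,\frac12-\frac hN)$. Then
$K(4\tau)=\sqrt{8y}\,\psi(\tau)\overline{\psi_\phi(\tau)}$. For $B\in\Gamma[N]$, the matrix
$B_4$ fixes $v$ and $w$ by \eqref{EqFixes}, so Proposition \ref{PropQuotient} applies to it.
Here $u=(0,\frac hN)$, $uB_4=(hN\gamma_0,\frac{h\delta}N)$, and
$\chi(m,n)=e(\frac m2-\frac n4-\frac{mn}2)$. By \eqref{EqGroup},
\[
\omega^{-1}=e\bigg(\frac{hN\gamma_0}2-\frac{h(\delta-1)}{4N}-\frac{h^2\gamma_0\delta}2\bigg)
=(-1)^{h(N-1)\gamma_0}=1.\qedhere
\]
\end{proof}

\begin{corollary}\label{CorWeightOne}
If $N$ is a positive integer with $c\mid2aN$, then $\psi(\tau)\tR(a,c;\tau)$ has weight $1$
under $\Gamma[N]$. If $k\in\mathcal K$, then $\psi(\tau)\tS(k,c;\tau)$ has weight $1$ under
$\Gamma[c]$.
\end{corollary}

\begin{proof}
Take $N=c$ in the second statement, and let $B\in\Gamma[N]$. By Proposition \ref{PropRewrite} it
suffices to treat
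\[
\psi(\tau)M_{v,w}(m\tau)
=\frac{M_{v,w}(m\tau)}{\sqrt y\;\overline{\theta_w(m\tau)}}
\cdot\sqrt y\,\psi(\tau)\,\overline{\theta_w(m\tau)}
\]
for the pairs $(v,w)$ listed there, with $m=4$ in case (i) and $m=4c^2$ in case (ii). By
\eqref{EqFixes}, $B_m$ fixes $v$ and $w$. So the first factor has weight $1$ under $B$, by
Proposition \ref{PropQuotient}. Also $\theta_w(m\tau)=\psi_\phi(\tau)$, where
$\phi(n)=\zeta^{\mp2n}$ in case (i), and $\phi$ is $(-1)^k$ times the indicator function of
$k+c\Z$ in case (ii). In both cases $\phi$ has period $N$, so the second factor is invariant by
Proposition \ref{PropPsi}.
\end{proof}

\section{Growth at Cusps}

Call $F$ \emph{tame} if, for some $C$, we have $|F(\tau)|\le e^{C(y+1/y)}$ on the whole upper
half plane. Tameness is preserved by linear combinations, products, and $\tau\mapsto m\tau$.

\begin{proposition}\label{PropCusps}
The functions $\psi$, $\tR$, and $\tS$ are tame. If $F$ is tame and has weight $\kappa$ under a
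congruence subgroup, then for each $B\in\SL$ the function $F|_\kappa B$ has a positive integer
period and is $O(e^{Cy})$ as $y\to\infty$, for some $C$. If $F$ is also holomorphic, it is a
weakly holomorphic modular form.
\end{proposition}

\begin{proof}
Let $(v,w)$ be admissible. For real $r$ we have $\sum_ne^{-\pi(n+r)^2y}\le2+y^{-1/2}$, so $\psi$
is tame, and so is $T_w$ by \eqref{EqRhoFacts}. The same holds for $A_{v,w}$, whose denominators
are in absolute value at least a positive constant times $\min(1,y)$. Since $v_1=\frac14$, the
product in \eqref{EqTheta} gives
\[
-\log|\theta_v|\le\frac{\pi y}{16}-\sum_{n\ge1}\log\big(1-e^{-\pi ny/2}\big)
=\frac{\pi y}{16}+\sum_{j\ge1}\frac1{j\,(e^{\pi jy/2}-1)}
\le\frac{\pi y}{16}+\frac\pi{3y}.
\]
Thus $M_{v,w}$ is tame, and so are $\tR$ and $\tS$ by Proposition \ref{PropRewrite}.

The function $F|_\kappa B$ is periodic because the subgroup contains a power of
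$B\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}B^{-1}$. We may therefore keep $x$ bounded.
Then $\operatorname{Im}B\tau=y/|\gamma\tau+\delta|^2$ and its reciprocal are both $O(y)$ as
$y\to\infty$, which gives the bound. Lastly, a holomorphic function of period $h$ that is
$O(e^{Cy})$ has a Laurent series in $q^{1/h}$ with finitely many negative powers.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}

\subsection*{Parts (2) and (3)}
We have $b(cn+k)=(-1)^{cn}b(k)$. If $0\le k<c$ and $k\notin\mathcal K$, then $\zeta^{4k+1}=1$
and so $b(k)=0$. Therefore
\[
\sum_nb(n)\rho_n=\sum_{k\in\mathcal K}b(k)\sum_n(-1)^{cn}\rho_{cn+k},
\]
which by \eqref{EqNonhol} is the identity in (2). The function $D$ is holomorphic by its
definition. By the identity it is tame, and $\psi D$ has weight $1$ under $\Gamma[c]$ by
Corollary \ref{CorWeightOne} with $N=c$. Proposition \ref{PropCusps} now gives (3). Dividing by
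the eta quotient $\psi$ introduces at worst poles at the cusps, which completes (2).

\subsection*{Part (4)}
As $c$ is odd, there is an integer $k$ with $4k+1=\pm c$. Then
$c^2(4n+1)^2=(4(k\pm cn)+1)^2$, so $\psi(c^2\tau)=\psi_\phi(\tau)$, where $\phi$ is $(-1)^k$
times the indicator function of $k+c\Z$. By Proposition \ref{PropPsi}, both
$\sqrt y\,\psi\,\overline{\psi_\phi}$ and $\sqrt y\,\psi\,\overline\psi$ are invariant under
$\Gamma[c]$. The conjugate of their quotient is $\psi(c^2\tau)/\psi(\tau)$, which is thus
invariant as well. Hence $\psi(c^2\tau)D(\tau)$ has weight $1$ under $\Gamma[c]$. It is tame and
holomorphic, so Proposition \ref{PropCusps} gives (4).

\subsection*{Part (1)}
Let $f(\tau)=\tR(a,c;8\tau)$. If $B\in\Gamma_0(256t^2)\cap\Gamma_1(8t)$, then
\[
B_8\in\Gamma_0(32t^2)\cap\Gamma_1(8t)=\Gamma[2t].
\]
Since $c\mid4t$, Corollary \ref{CorWeightOne} with $N=2t$ shows that $\psi(8\tau)f(\tau)$ has
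weight $1$ under $B$. By (T1) and $\delta\equiv1\pmod8$, the function $\psi(8\tau)$ has weight
$1/2$ under $B$. Because $\big(\frac\gamma\delta\big)=\pm1$, the same is true of $f$.

By \eqref{EqNonhol} and \eqref{EqRhoFacts},
\[
f(\tau)=\cR(a,c;8\tau)-\sum_nb(n)\,\rho(4n+1;2\tau),\qquad
\xi f=-\sum_n\overline{b(n)}\,(4n+1)\,q^{(4n+1)^2}.
\]
So $\xi f$ is holomorphic, and \eqref{EqRho} shows that $\cR(a,c;8\tau)$ is the holomorphic part
of $f$.

It remains to find the polynomial at each cusp, which we do by the standard argument (compare
\cite[\S3]{BF}). As $b$ is periodic, $\xi f$ is a cusp form by (T2). Let $B\in\SL$. By
Proposition \ref{PropCusps}, $f|_{1/2}B$ has a period $h$ and is $O(e^{Cy})$. We can therefore
write $\xi(f|_{1/2}B)=(\xi f)|_{3/2}B=\sum_{n\ge1}d_nq^{n/h}$. By \eqref{EqRhoFacts}, the
function
\[
f^*(\tau)=\sum_{n\ge1}\overline{d_n}\,\sqrt{h/n}\;\rho\big(\sqrt{n/h};2\tau\big)
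\]
has the same image under $\xi$, has period $h$, and is $O(e^{-2\pi y/h})$. Thus
$f|_{1/2}B-f^*$ is holomorphic, has period $h$, and is $O(e^{Cy})$. Its Laurent series shows that
$f|_{1/2}B$ is a polynomial in $q^{-1/h}$ plus $O(e^{-2\pi y/h})$. This completes the proof of
Theorem \ref{ThmMain}. \qed

\end{document}
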